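\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A sharp quantitative Berger--Coburn theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a bounded symbol $f$, the Hankel operator $H_f$ on a Fock space is compact exactly when $H_{\bar f}$ is. We prove a sharp quantitative form of this theorem on $F^p_\varphi(\C^n)$, for $1\le p<\infty$ and uniformly convex weights. Each approximation number of $H_{\bar f}$ is bounded in terms of $\|f\|_\infty$ and the approximation numbers of $H_f$. The bound is optimal up to constants in every dimension, for every index and for every doubling rate of decay. It gives $\|H_{\bar f}\|_e\lesssim\|H_f\|_e\log(e+\|f\|_\infty/\|H_f\|_e)$, where the logarithm is needed. It also reveals a Hartogs effect: if $n\ge2$ and $r<1$, then $H_f\in\Sc_r$ implies $H_{\bar f}\in\Sc_{nr/(n-1+r)}$, and this exponent is best possible.
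\end{abstract}

\section{Introduction}

Let $P$ be the Bergman projection onto a weighted Fock space $F^p_\varphi$ over $\C^n$ (the definitions are in Section~\ref{prelim}). The Hankel operator with symbol $f\in L^\infty(\C^n)$ is
\[
H_f\colon F^p_\varphi\to L^p_\varphi,\qquad H_fg=(I-P)(fg).
\]
We ask how small $H_{\bar f}$ must be when $H_f$ is small. Size is measured by the approximation numbers
\[
a_k(T)=\inf\{\|T-T'\|:\operatorname{rank}T'<k\},
\]
which are the singular values when $p=2$. We write $T\in\Sc_r$ if $(a_k(T))\in\ell^r$.

In 1987, Berger and Coburn \cite{BC} proved that on the classical Fock space $H_f$ and $H_{\bar f}$ are compact simultaneously, and Stroethoff \cite{St} later found an elementary proof. Hagger and Virtanen \cite{HaV} extended the theorem to the standard spaces $F^p_\alpha$, $1<p<\infty$. Their limit operator argument identifies Liouville's theorem as the reason why it holds for Fock spaces and fails for Bergman spaces. Hu and Virtanen \cite{HV1} treated uniformly convex weights and operators from $F^p_\varphi$ to $L^q_\varphi$. For further weights see \cite{LWZ}.

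Much of the later work replaces the compact operators by a smaller ideal. For $p=2$, the equivalence holds for $\Sc_2$ (Bauer \cite{Ba}), for $\Sc_r$ with $1<r<\infty$ (Hu and Virtanen \cite{HV2}), and for the corresponding weak classes (Fan, Wang and Zeng \cite{FWZ}). It fails for $r\le1$, as shown in one variable by Xia \cite{Xia} and by Hu and Virtanen \cite{HV3}. Xia has also characterized, through their Boyd indices, the symmetric norm ideals for which it holds; we quote this from \cite[Section 1.1]{LWX}. The closest work to ours is that of Liu, Wang and Xia \cite{LWX} on approximation numbers of $H_f\colon F^p_\varphi\to L^q_\varphi$. For $p=q$ they show, in every dimension, that the equivalence holds for $\Sc_r$ and its weak version precisely when $r>1$.

These results decide whether conjugation preserves a given ideal. We determine how much is lost under conjugation, index by index. Put
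\[
\theta=1-\frac1n .
\]
Suppose that $\|f\|_\infty\le1$ and $a_j(H_f)\le b_j$ for all $j$, where $b_j\le 1$ is nonincreasing and $b_{2j}\gtrsim b_j$. We show that the largest possible value of $a_k(H_{\bar f})$ is comparable to
\begin{equation}\label{e:intro}
\frac1k\sum_{k^{\theta}\le j\le k}b_j+\sum_{j>k}\frac1j\min\Big\{b_j,\frac kj\Big\}.
\end{equation}
This is Theorem~\ref{thm:sharp}. The upper bound comes from Theorem~\ref{thm:main}, which holds for every bounded symbol with no regularity or compactness assumption.

It is useful to compare \eqref{e:intro} with the Calder\'on operator $\frac1k\sum_{j\le k}b_j+\sum_{j>k}b_j/j$, which governs singular integrals and underlies Boyd's interpolation theorem \cite{BS}. Both of its sums are truncated in \eqref{e:intro}. The truncation of the second sum is a quantitative form of Liouville's theorem. It makes the sum converge for every bounded sequence, so that one inequality contains both the compactness theorem of \cite{HaV} and the equivalence for $\Sc_r$, $r>1$. It also gives the sharp estimate for essential norms in Corollary~\ref{cor:ess}.

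The truncation of the first sum occurs only for $n\ge2$ and reflects Hartogs' extension theorem. It produces positive results in the range $r<1$, where the papers above give counterexamples. Corollary~\ref{cor:ideals} lists all pairs $(r,s)$ for which $H_f\in\Sc_r$ implies $H_{\bar f}\in\Sc_s$. In particular, if $n\ge2$ and $H_f\in\Sc_r$ for some $r<1$, then $H_{\bar f}\in\Sc_1$. This is false for $n=1$. To our knowledge these results are new even for the classical Hilbert Fock space.

Several of our tools come from earlier work. The local distance to holomorphic functions is due to Luecking \cite{Lu}. Its use on Fock spaces, and the use of the Beurling transform to pass from $\db f$ to $\partial f$, are due to Hu and Virtanen \cite{HV1,HV2}. Lemmas~\ref{lem:lower} and~\ref{lem:upper} are variants of the transfer estimates of \cite{LWX} (see also \cite{FWZ}) and rest on the same ideas. Averaging over complex lines is familiar from the complex method of rotations \cite{IM}. The new steps are Proposition~\ref{prop:core}, where the line is chosen to avoid the set on which $\db f$ is largest, and the extremal symbols, which are built from the Fermat hypersurface.

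\section{Preliminaries}\label{prelim}

Fix $n\in\N$, $1\le p<\infty$, and a real function $\varphi\in C^2(\C^n)$ whose real Hessian lies between two positive multiples of the identity matrix. The space $L^p_\varphi$ has the norm $\|g\|=\|ge^{-\varphi}\|_{L^p(\C^n)}$, and $F^p_\varphi$ is its subspace of entire functions. The weight $\varphi(z)=\frac\alpha2|z|^2$ gives $F^p_\alpha$. The constants $c$, $C$ and those implied by $\lesssim$ and $\asymp$ may depend on $n$, $p$, $\varphi$ and on the fixed parameters of the statement being proved. They never depend on the symbol or the index.

We use two facts from \cite[Section 2.2, Lemma 2.4 and Corollary 2.5]{HV1}. First, the orthogonal projection $P$ of $L^2_\varphi$ onto $F^2_\varphi$ defines a bounded projection of $L^p_\varphi$ onto $F^p_\varphi$. Second, there is a bounded linear operator $A_\varphi$, from the $(0,1)$-forms with coefficients in $L^p_\varphi$ to $L^p_\varphi$, such that
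\begin{equation}\label{e:dbar}
H_ug=(I-P)A_\varphi(g\,\db u)\qquad(g\in F^p_\varphi)
\end{equation}
whenever $u$ is smooth and $u$, $\db u$ are bounded. The identity is stated there for a dense set of $g$ and extends by continuity.

The nonincreasing rearrangement of a function $F$ on $\C^n$ is
\[
F^*(t)=\inf\{\lambda\ge0:|\{|F|>\lambda\}|\le t\}.
\]
For $\nu\in\mathbb Z^{2n}\subset\C^n$, let $Q_\nu=\nu+[-\frac12,\frac12)^{2n}$ and $B_\nu=B(\nu,3n)$. A \emph{cube} is one of the $Q_\nu$, and a \emph{step function} is a function that is constant on each cube. By Taylor's formula, the zero-free entire functions
\[
e_\nu(z)=\exp\Big(\varphi(\nu)+2\sum_{i=1}^n\partial_i\varphi(\nu)(z_i-\nu_i)\Big)
\]
satisfy
\begin{equation}\label{e:peak}
e^{-C|z-\nu|^2}\le|e_\nu(z)|e^{-\varphi(z)}\le e^{-c|z-\nu|^2}.
\end{equation}

For $f\in L^\infty$, let $G_f$ be the step function with
\[
G_f(\nu)=\min\{\|f-h\|_{L^p(B_\nu)}:h\text{ holomorphic on }B_\nu\}.
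\]
A minimizer $h_\nu$ exists by Montel's theorem. Fix a radial function $\rho\ge0$ in $C_c^\infty(B(0,1))$ with integral $1$, and let $u=f*\rho$. On $B(\nu,3n-1)$ the mean value property gives $u-h_\nu=(f-h_\nu)*\rho$. Therefore
\begin{equation}\label{e:smooth}
\|f-u\|_{L^p(Q_\nu)}+\sup_{B(\nu,3n-1)}\big(|u-h_\nu|+|\nabla(u-h_\nu)|\big)\lesssim G_f(\nu).
\end{equation}
In particular $|\db u|\lesssim G_f$. Applied to $\bar f$, this shows that
\begin{equation}\label{e:holo}
|\partial f(z)|\lesssim G_{\bar f}(z)\quad\text{if $f$ is holomorphic on }B(z,1).
\end{equation}
Finally, $\chi$ denotes a smooth radial function on $\C$ or $\C^n$ with $0\le\chi\le1$, equal to $1$ for $|z|\le\frac12$ and to $0$ for $|z|\ge1$.

The first two lemmas relate approximation numbers to rearrangements.

\begin{lemma}\label{lem:lower}
There is $D\in\N$ such that $G_f^*(D(k-1))\lesssim a_k(H_f)$ for all $f\in L^\infty$ and $k\in\N$.
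\end{lemma}

\begin{proof}
Let $D=\ell^{2n}$, where $\ell\in\N$ is fixed below, and let $0<\lambda<G_f^*(D(k-1))$. Then $G_f(\nu)>\lambda$ for more than $D(k-1)$ lattice points. Some $k$ of them form a set $\Gamma$ contained in one coset of $\ell\mathbb Z^{2n}$. For $x\in\C^\Gamma$ put $g=\sum_{\nu\in\Gamma}x_\nu e_\nu$. By \eqref{e:peak}, $\|g\|\lesssim\|x\|_{\ell^p}$ and
\[
y_\nu:=\sup_{B_\nu}\Big|\frac g{e_\nu}-x_\nu\Big|\lesssim\sum_{\mu\in\Gamma\setminus\{\nu\}}|x_\mu|e^{-c|\mu-\nu|^2/2}\qquad(\nu\in\Gamma).
\]
Fix $\ell$ so large that this forces $\|y\|_{\ell^p}\le\frac12\|x\|_{\ell^p}$.

If $|x_\nu|>y_\nu$, then $g$ has no zeros in $B_\nu$ and $|g|e^{-\varphi}\gtrsim|x_\nu|-y_\nu$ there. Writing $H_fg=g\,(f-P(fg)/g)$, we get
\[
\|e^{-\varphi}H_fg\|_{L^p(B_\nu)}\gtrsim\lambda\,(|x_\nu|-y_\nu).
\]
The balls $B_\nu$ have bounded overlap, so $\|H_fg\|\gtrsim\lambda\|x\|_{\ell^p}$. An operator of rank less than $k$ annihilates $g$ for some $x\ne0$. Hence $a_k(H_f)\gtrsim\lambda$.
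\end{proof}

\begin{lemma}\label{lem:upper}
Let $f\in L^\infty$, and let $u$ be smooth with $u$ and $\db u$ bounded. Let $\beta$ be the step function with $\beta(\nu)=\sup_{Q_\nu}|\db u|+\|f-u\|_{L^p(Q_\nu)}$. Then, for each $q>0$,
\[
a_k(H_f)\lesssim\lambda_k:=\Big(\frac1k\int_0^k\beta^*(t)^q\,dt\Big)^{1/q}\qquad(k\in\N).
\]
\end{lemma}

\begin{proof}
For $g\in L^p_\varphi$ put $\mathcal Hg=(I-P)\big((f-u)g+A_\varphi(g\,\db u)\big)$. By \eqref{e:dbar}, $\mathcal H=H_f$ on $F^p_\varphi$. Also
\begin{equation}\label{e:H}
\|\mathcal Hg\|^p\lesssim\sum_\nu\beta(\nu)^p\sup_{Q_\nu}|ge^{-\varphi}|^p.
\end{equation}
We may assume $\beta\not\equiv0$. Let $d_\nu\ge0$ be the least integer with $2^{-d_\nu}\beta(\nu)\le\lambda_k$. Since $\beta^*(j-1)\le(k/j)^{1/q}\lambda_k$ for $1\le j\le k$, fewer than $k$ of the $d_\nu$ are nonzero, and
\[
\sum_\nu d_\nu^n\le\sum_{j=1}^k\Big(1+\frac1q\log_2\frac kj\Big)^n\le C_1k.
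\]
For $g\in F^p_\varphi$, define $\Pi g$ on $Q_\nu$ as $e_\nu$ times the sum of the terms of degree less than $d_\nu$ in the Taylor series of $g/e_\nu$ at $\nu$. Then $\Pi$ is bounded and has rank at most $C_1k$. As $Q_\nu\subset B(\nu,\sqrt n)$, Cauchy's estimates on $B(\nu,2\sqrt n)$ and \eqref{e:peak} give
\[
\sup_{Q_\nu}|g-\Pi g|e^{-\varphi}\lesssim2^{-d_\nu}\|ge^{-\varphi}\|_{L^p(B_\nu)}.
\]
By \eqref{e:H}, $\|H_f-\mathcal H\Pi\|\lesssim\lambda_k$. Thus $a_K(H_f)\lesssim\lambda_k\le(K/k)^{1/q}\lambda_K$ whenever $K>C_1k$. Taking $k=\lfloor K/(2C_1)\rfloor$ proves the lemma for $K\ge2C_1$. For smaller $K$ use $\|H_f\|\lesssim\lambda_1\le K^{1/q}\lambda_K$, which is the case $k=1$, $\Pi=0$ of the argument.
\end{proof}

The next proposition is the central estimate. It does not use the $m$ largest values of $G_f$.

\begin{proposition}\label{prop:core}
There is $c_0\in(0,\frac18]$, depending only on $n$, with the following property. Let $f\in L^\infty$, $u=f*\rho$ and $G=G_f$. For $t>0$, $R\ge2$ and $m=c_0\min\{t,t^\theta\}$,
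\[
|\partial u|^*(t)+G^*(t)\lesssim\frac1t\int_0^tG^*(\max\{s,m\})\,ds+\int_t^{Rt}G^*(s)\,\frac{ds}s+\frac{\|f\|_\infty}R.
\]
\end{proposition}

\begin{proof}
Call the three terms on the right $I_1$, $I_2$, $I_3$. Since $m\le t/8$, we have $G^*(t)\le G^*(t/8)\le8I_1$. It remains to estimate $|\partial u|^*(t)$.

\emph{Step 1: a formula on each complex line.} For a unit vector $\omega\in\C^n$ define
\[
T_\omega F(z)=\int_\C\kappa(\zeta)F(z+\zeta\omega)\,dA(\zeta),\qquad\kappa(\zeta)=\frac{\chi(\zeta/R)-\chi(\zeta)}{\pi\zeta^2}.
\]
The kernel $\kappa$ is even, has mean zero on circles about the origin, and satisfies $|\kappa|\lesssim|\zeta|^{-2}$ and $|\nabla\kappa|\lesssim|\zeta|^{-3}$. By the Calder\'on--Zygmund theorem \cite[Chapter II, \S\S2--3]{Stein} and Fubini's theorem, $T_\omega$ is bounded on $L^2(\C^n)$ and of weak type $(1,1)$, uniformly in $R$ and $\omega$. Its norm on $L^1$ is at most $\|\kappa\|_1\lesssim\log R$.

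Write $v=\db u$, $v_\omega=\sum_i\bar\omega_i\db_iu$ and $\partial_\omega u=\sum_i\omega_i\partial_iu$. Fix $z\in Q_\nu$ and let $U(\zeta)=u(z+\zeta\omega)$. Integration by parts gives
\[
T_\omega v_\omega(z)=\mathcal D_RU-\mathcal D_1U,\qquad\mathcal D_RU:=-\frac1\pi\int_\C\frac{U(\zeta)}{\zeta^2}\,\db_\zeta[\chi(\zeta/R)]\,dA(\zeta).
\]
Clearly $|\mathcal D_RU|\lesssim I_3$. By the Cauchy--Pompeiu formula, $\mathcal D_1h=h'(0)$ if $h$ is holomorphic near the closed unit disk. Comparing $U$ with $h_\nu(z+\zeta\omega)$ and using \eqref{e:smooth}, we find $|\mathcal D_1U-\partial_\omega u(z)|\lesssim G(z)$. Hence
\begin{equation}\label{e:line}
|\partial_\omega u(z)|\lesssim|T_\omega v_\omega(z)|+G(z)+I_3.
\end{equation}

\emph{Step 2: choice of the line.} Let $E=\{G>G^*(m)\}$, which is a union of at most $m$ cubes. Split $v=v1_E+v'+v''$, where $v'$ and $v''$ are the restrictions of $v$ to $\{G^*(t)<G\le G^*(m)\}$ and to $\{G\le G^*(t)\}$.

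Let $\lambda<|\partial u|^*(t)$, and choose $X\subset\{|\partial u|>\lambda\}$ with $|X|=t$. Pick $z\in X$ and $\omega$ in the unit sphere, independently and uniformly at random. We claim that, with suitable constants, each of the following fails with probability at most $\frac18$:
\begin{itemize}
\item[(a)] $G(z)\le G^*(t/8)$;
\item[(b)] $|\partial u(z)|\lesssim|\partial_\omega u(z)|$;
\item[(c)] the line $z+\C\omega$ does not meet $E$;
\item[(d)] $|T_\omega v'_\omega(z)|\lesssim I_1$;
\item[(e)] $|T_\omega v''_\omega(z)|\lesssim I_1+I_2$.
\end{itemize}
For (a) this is the definition of $G^*$, and for (b) it follows from unitary invariance.

Consider (c). If $n=1$, then $m<1$ and $E$ is empty. If $n\ge2$, the event $1-|\omega_1|^2\le\varepsilon$ has probability $\varepsilon^{n-1}$ for $0<\varepsilon\le 1$. So, for fixed $z$, the line meets $Q_\nu$ with probability at most $C|z-\nu|^{2-2n}$. Since $\int_X|z-\nu|^{2-2n}\,dz\le Ct^{1/n}$, statement (c) fails with probability at most $Cmt^{-\theta}\le Cc_0$. We fix $c_0$ so that this is at most $\frac18$.

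For (d), note that $v'$ vanishes outside a set of measure at most $t$ and that $|v'|\lesssim\min\{G,G^*(m)\}$. Hence $\|v'\|_1\lesssim tI_1$, and the weak type estimate applies for each $\omega$.

For (e), fix $\omega$ and let $|\psi|\le1_X$. The three mapping properties of $T_\omega$ give
\[
\int_0^t(T_\omega\psi)^*\lesssim t,\qquad(T_\omega\psi)^*(s)\lesssim\frac ts,\qquad\int_0^\infty(T_\omega\psi)^*\lesssim t\log R.
\]
We use these on $(0,t)$, $(t,Rt)$ and $(Rt,\infty)$, respectively. By the Hardy--Littlewood inequality,
\begin{align*}
\Big|\int\psi\,T_\omega v''_\omega\Big|=\Big|\int v''_\omega\,T_\omega\psi\Big|&\lesssim\int_0^\infty G^*(\max\{s,t\})\,(T_\omega\psi)^*(s)\,ds\\
&\lesssim t\big(G^*(t)+I_2+G^*(Rt)\log R\big)\lesssim t(I_1+I_2).
\end{align*}
So the mean of $|T_\omega v''_\omega|$ over $X$ is at most $C(I_1+I_2)$, and Chebyshev's inequality proves the claim.

Some pair $(z,\omega)$ therefore satisfies (a)--(e). By (c), the part $v1_E$ does not contribute to $T_\omega v_\omega(z)$. Now \eqref{e:line} gives $\lambda<|\partial u(z)|\lesssim I_1+I_2+I_3$.
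\end{proof}

The last lemma supplies the building block for the extremal symbols.

\begin{lemma}\label{lem:fermat}
Let $d\ge2$ be an integer, let $h(z)=(1-z_1^d-\dots-z_n^d)^{-1}$, and let $V$ be the polar set of $h$. For $0<\varepsilon\le n$ put $h^\varepsilon=h*\varepsilon^{-2n}\rho(\cdot/\varepsilon)$. Then:
\begin{itemize}
\item[\rm(i)] $V$ does not meet $B(0,1)$, and $h^\varepsilon(z)=h(z)$ if $\dist(z,V)>\varepsilon$;
\item[\rm(ii)] $|h^\varepsilon(z)|+\varepsilon|\db h^\varepsilon(z)|\lesssim\varepsilon^{-1}(1+|z|)^{1-d}$;
\item[\rm(iii)] $|\{z\in B(0,R):\dist(z,V)\le\varepsilon\}|\lesssim\varepsilon^2R^{2n-2}$ for $R\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from $|\sum z_i^d|\le|z|^d$ and the mean value property. Let $r_i(z)$ be the distance from $z_i$ to the set of $d$th roots of $1-\sum_{l\ne i}z_l^d$. The logarithmic derivative of $1/h$ in $z_i$ shows that $|z_i|^{d-1}|h(z)|\le1/r_i(z)$. For $|z|\ge\frac12$ we use this with the largest coordinate. For $|z|<\frac12$, both $h$ and $r_1$ are bounded. In either case,
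\begin{equation}\label{e:fermat}
|h(z)|\lesssim(1+|z|)^{1-d}\sum_{i=1}^n\frac1{r_i(z)}.
\end{equation}
Integrating first in the $i$th variable gives $\int_{B(z,\varepsilon)}1/r_i\lesssim\varepsilon^{2n-1}$, and (ii) follows.

If $\dist(z,V)\le\varepsilon$, then $|1/h(z)|\lesssim\varepsilon(1+|z|)^{d-1}$. By \eqref{e:fermat}, $r_i(z)\le C\varepsilon$ for some $i$. The set $\{r_i\le C\varepsilon\}$ meets each complex line parallel to the $i$th axis in at most $d$ disks of radius $C\varepsilon$. This gives (iii).
\end{proof}

\section{Main results}

We begin with the inequality. For $n=1$ the weights in its first sum all equal $1$.

\begin{theorem}\label{thm:main}
For each $N>0$ there is a constant $C$ such that, for all $f\in L^\infty(\C^n)$ and $k\in\N$,
\[
a_k(H_{\bar f})\le\frac Ck\sum_{j=1}^k\min\Big\{1,\frac j{k^\theta}\Big\}^Na_j(H_f)+C\sum_{j>k}\frac1j\min\Big\{a_j(H_f),\frac kj\|f\|_\infty\Big\}.
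\]
\end{theorem}

\begin{proof}
Put $M=\|f\|_\infty$, $u=f*\rho$, $G=G_f$ and $a(s)=a_{\lfloor s\rfloor+1}(H_f)$. Then $a\lesssim M$, and $G^*(s)\lesssim a(s/D)$ by Lemma~\ref{lem:lower}. For $t>0$ let $\tau(t)=\min\{t,t^\theta\}$, $W_t(s)=\min\{1,s/\tau(t)\}^N$ and
\[
\Phi(t)=\frac1t\int_0^tW_t(s)a(s)\,ds+\int_t^\infty\min\Big\{a(s),\frac{tM}s\Big\}\frac{ds}s.
\]
Up to a constant, $\Phi(k)$ is at most the right-hand side in the theorem. We first show that
\begin{equation}\label{e:Phi}
|\partial u|^*(t)+G^*(t)\lesssim\Phi(t)\qquad(t>0).
\end{equation}
Insert $G^*(s)\lesssim a(s/D)$ in Proposition~\ref{prop:core} and change variables. Since $a$ is nonincreasing,
\[
|\partial u|^*(t)+G^*(t)\lesssim\frac1t\int_{m/(2D)}^ta(s)\,ds+\int_t^{Rt}a(s)\,\frac{ds}s+\frac MR.
\]
The first term is at most $C\Phi(t)$, because $W_t(s)\ge(c_0/(2D))^N$ for $s\ge m/(2D)$. For the other two, take
\[
R=\inf\{x\ge2:a(xt)\ge M/x\}.
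\]
Then $a(s)\lesssim tM/s$ for $t\le s<Rt$, and $M/R\le\min\{a(s),tM/s\}$ for $t\le s<2t$. So both terms are at most $C\Phi(t)$. If the set defining $R$ is empty, then $a(s)\lesssim tM/s$ for all $s\ge t$, and we let $R\to\infty$ instead. This proves \eqref{e:Phi}.

Let $0<t\le k$. We have $W_t\le(k/t)^NW_k$ everywhere and $W_k\ge(t/k)^N$ on $[t,k]$. Splitting the second integral in $\Phi(t)$ at $k$, we obtain
\begin{equation}\label{e:Phik}
\Phi(t)\le(k/t)^{N+1}\Phi(k).
\end{equation}

Now apply Lemma~\ref{lem:upper} to $\bar f$ and $\bar u$ with $q=1/(2N+2)$. Here $\beta(\nu)=\sup_{Q_\nu}|\partial u|+\|f-u\|_{L^p(Q_\nu)}$. Since $|\partial h_\nu|^q$ is subharmonic, \eqref{e:smooth} gives
\[
\beta(\nu)^q\lesssim G(\nu)^q+\int_{B(\nu,3n-1)}|\partial h_\nu|^q\lesssim\int_{B_\nu}\big(|\partial u|^q+G^q\big).
\]
Sum this over an arbitrary set of $k$ lattice points. The corresponding balls have bounded overlap and total measure at most $Ck$. With \eqref{e:Phi} and \eqref{e:Phik}, it follows that
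\[
\int_0^k(\beta^*)^q\lesssim\int_0^k\big(|\partial u|^*+G^*\big)^q\lesssim\Phi(k)^q\int_0^k(k/t)^{1/2}\,dt=2k\,\Phi(k)^q.
\]
Hence $a_k(H_{\bar f})\lesssim\Phi(k)$.
\end{proof}

Next we show that both sums, with their truncations, are attained.

\begin{theorem}\label{thm:sharp}
Let $0<\delta<1$, and let $1\ge b_1\ge b_2\ge\dots>0$ satisfy $b_{2j}\ge\delta b_j$ for all $j$. Then, for every $k\in\N$,
\begin{multline*}
\sup\big\{a_k(H_{\bar f}):\|f\|_\infty\le1,\ a_j(H_f)\le b_j\text{ for all }j\big\}\\
\asymp\frac1k\sum_{k^\theta\le j\le k}b_j+\sum_{j>k}\frac1j\min\Big\{b_j,\frac kj\Big\}.
\end{multline*}
The constants depend only on $n$, $p$, $\varphi$ and $\delta$.
\end{theorem}

\begin{proof}
Call the two terms on the right $\Sigma_1$ and $\Sigma_2$. Put $\sigma=\log_2(1/\delta)$ and $b(s)=b_{\lfloor s\rfloor+1}$, so that
\begin{equation}\label{e:doubling}
b(s)\lesssim x^\sigma b(xs)\qquad(s\ge0,\ x\ge1).
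\end{equation}
Let $J=\lceil k^\theta\rceil$. The interval $[J,\min\{2J,k\}]$ contains at least $cJ$ integers. Using this for $\Sigma_1$, and the terms $k<j\le2k$ for $\Sigma_2$, we get
\begin{equation}\label{e:Sigma}
\Sigma_1\gtrsim Jb_J/k,\qquad\Sigma_2\gtrsim b_k.
\end{equation}
In Theorem~\ref{thm:main} with $N=\sigma$, the terms with $j<k^\theta$ contribute at most $CJb_J/k$. This proves the upper bound.

For the lower bound we construct smooth, compactly supported symbols $f$ with $\|f\|_\infty\lesssim1$ and the following property:
\begin{equation}\label{e:count}
\#\{\nu:\textstyle\sup_{Q_\nu}|\db f|>Cb(s)\}\le Cs\qquad\text{for all }s>0.
\end{equation}
Take $u=f$ in Lemma~\ref{lem:upper}. Then \eqref{e:count} and \eqref{e:doubling} give $\beta^*\lesssim b$, and the choice $q=1/(2\sigma)$ gives $a_j(H_f)\lesssim b_j$. So a fixed multiple of $f$ is admissible in the supremum. Each symbol will be a sum of translates of one function by lattice vectors, chosen so that the supports are far apart.

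\emph{Step 1: the term $\Sigma_2$.} Choose $\psi\in C_c^\infty(1,\infty)$ with
\[
0\le\psi(s)\le\min\{b(ks^{2n}),s^{-2n}\}
\]
such that $\lambda_0=\int\psi(s)\,ds/s$ is at least half the corresponding integral of this majorant over $(1,\infty)$. A change of variables shows that $\lambda_0\ge\Sigma_2/(4n)$. The function
\[
F(z)=z_1\int_{|z|}^\infty\psi(s)\,\frac{ds}s
\]
satisfies $|F|\le1$ and $|\db F(z)|\le\psi(|z|)$, and it equals $\lambda_0z_1$ on the unit ball.

Let $f$ be a sum of $Dk$ translates of $F$. If $|\db F(z)|>b(s)$, then $1<|z|<(s/k)^{1/(2n)}$. Such points lie in at most $Cs/k$ cubes, so \eqref{e:count} holds. By \eqref{e:holo}, $G_{\bar f}\gtrsim\lambda_0$ on $Dk$ cubes. Lemma~\ref{lem:lower} gives $a_k(H_{\bar f})\gtrsim\Sigma_2$.

\emph{Step 2: parameters for the term $\Sigma_1$.} Let $\lambda=\frac1k\int_{k^\theta}^kb$. Since $\Sigma_1\lesssim\lambda+b_k$, it remains to achieve $a_k(H_{\bar f})\gtrsim\lambda$. We may assume that $\int_{k/16}^kb\le k\lambda/4$, since otherwise $\lambda\lesssim b_k\lesssim\Sigma_2$. Put
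\[
L=\min\{k^{1/(2n)},2\lambda^{-1/2}\},\qquad s_w=kw^2/L^2.
\]
Then $s_1=\max\{k^\theta,k\lambda/4\}$. As $b\le1$, we have $\int_{s_1}^kb\ge3k\lambda/4$, and so $\int_{s_1}^{k/16}b\ge k\lambda/2$. In particular $s_1<k/16$, that is, $L>4$.

Let $w$ run through $1,2,4,\dots,w_0$, where $w_0$ is the largest power of $2$ not exceeding $L/4$. Then $k/16<4s_{w_0}\le k$, and therefore
\[
\sum_ws_wb(s_w)\asymp\int_{s_1}^{4s_{w_0}}b\asymp k\lambda.
\]
Define $c_w=b(s_w)-b(s_{2w})$ for $w<w_0$, and $c_{w_0}=b(s_{w_0})$. Summation by parts gives
\begin{equation}\label{e:cw}
\sum_{w'\ge w}c_{w'}=b(s_w),\qquad\sum_ww^2c_w\asymp\sum_ww^2b(s_w)\asymp L^2\lambda\le4.
\end{equation}

\emph{Step 3: the symbol.} Fix an integer $d\ge2n\sigma+2$. With the notation of Lemma~\ref{lem:fermat}, let
\[
F(z)=\frac1L\sum_ww^2c_w\,h^{w/L}(z/L).
\]
By that lemma and \eqref{e:cw},
\begin{equation}\label{e:F}
|F(z)|\lesssim\Big(1+\frac{|z|}L\Big)^{1-d},\qquad|\db F(z)|\lesssim\Big(1+\frac{|z|}L\Big)^{1-d}\sum_{w\ge\dist(z,LV)}c_w.
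\end{equation}
On $B(0,3L/4)$ we have $F(z)=L^{-1}(\sum_ww^2c_w)\,h(z/L)$. Hence $|\partial F(z)|\gtrsim\lambda$ on the shell $L/4\le|z|\le L/2$, and $F$ is holomorphic on $B(z,1)$ for these $z$.

Since $L^{2n}\le k$, there is an integer $K\asymp k/L^{2n}$ such that $K$ copies of the shell have total measure greater than $Dk$. Let $f$ be a sum of $K$ translates of $\chi(\cdot/R)F$, where $R\ge2L$ will be large. Then $\|f\|_\infty\lesssim1$. By \eqref{e:holo} and Lemma~\ref{lem:lower}, $a_k(H_{\bar f})\gtrsim\lambda$.

\emph{Step 4: verification of \eqref{e:count}.} We treat the two terms of $\db(\chi(\cdot/R)F)$ separately. To a point $z$ with $\db F(z)\ne0$, assign the least integer $i\ge0$ with $|z|\le2^iL$ and the least $w$ with $\dist(z,LV)\le w$. By \eqref{e:F}, \eqref{e:cw} and \eqref{e:doubling},
\[
|\db F(z)|\lesssim2^{-i(d-1)}b(s_w)\lesssim b(4^{ni}s_w).
\]
A cube containing a point of type $(i,w)$ lies in $B(0,C2^iL)$ and within distance $3nw$ of $LV$. By Lemma~\ref{lem:fermat}(iii), the number of such cubes in all $K$ translates is at most
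\[
CKw^2(2^iL)^{2n-2}\lesssim4^{(n-1)i}s_w.
\]
This term can exceed $Cb(s)$ only at points with $4^{ni}s_w<s$. The number of cubes involved is therefore at most a constant times
\[
\sum_{i\ge0}\ \sum_{w:\,4^{ni}s_w<s}4^{(n-1)i}s_w\lesssim\sum_{i\ge0}4^{-i}s\lesssim s.
\]

The other term, $F\,\db[\chi(\cdot/R)]$, is at most $CL^{d-1}R^{-d}$, and its translates are supported in at most $CKR^{2n}$ cubes. We have $b(KR^{2n})\gtrsim R^{-2n\sigma}b(K)$ and $d>2n\sigma$. So, for large $R$, this term is at most $b(KR^{2n})$. It then exceeds $b(s)$ only if $s>KR^{2n}$, and \eqref{e:count} follows.
\end{proof}

The first corollary strengthens the compactness theorem of \cite{BC,HaV}, which is the case $\|H_f\|_e=0$. Here $\|\cdot\|_e$ is the distance to the compact operators, and the right-hand side below is read as $0$ when $\|H_f\|_e=0$.

\begin{corollary}\label{cor:ess}
For all $f\in L^\infty(\C^n)$,
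\[
\|H_{\bar f}\|_e\lesssim\|H_f\|_e\log\Big(e+\frac{\|f\|_\infty}{\|H_f\|_e}\Big),
\]
and the same inequality holds for operator norms. Moreover, for $0<\varepsilon\le1$,
\[
\sup\{\|H_{\bar f}\|_e:\|f\|_\infty\le1,\ \|H_f\|_e\le\varepsilon\}\asymp\varepsilon\log(e/\varepsilon).
\]
\end{corollary}

\begin{proof}
Write $a_k=a_k(H_f)$ and $M=\|f\|_\infty$. The first term in Theorem~\ref{thm:main} is at most a constant times the Ces\`aro mean of $(a_j)$. The second is at most a constant times
\[
\int_1^\infty\min\{a_k,M/x\}\,\frac{dx}x\lesssim a_k\log(e+M/a_k).
\]
The case $k=1$ is the estimate for norms. Since $L^p_\varphi$ has the approximation property, $a_k(H_f)\to\|H_f\|_e$, and likewise for $\bar f$. Letting $k\to\infty$ gives the estimate for essential norms.

For the lower bound, use Step 1 of the previous proof with $k=1$ and $b\equiv\varepsilon$, but with infinitely many translates. Then $\|f\|_\infty\le1$, and $\|H_f\|\lesssim\varepsilon$ by \eqref{e:dbar}. On infinitely many cubes, $G_{\bar f}\gtrsim\lambda_0\gtrsim\varepsilon\log(e/\varepsilon)$. Now apply Lemma~\ref{lem:lower} and multiply $f$ by a small constant.
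\end{proof}

The second corollary describes the action of conjugation on the whole scale $\Sc_r$. The new positive result is (iii). Case (i) and the failure for $s=r\le1$ are known \cite{HV2,HV3,LWX,Xia}, and (ii) follows from (i).

\begin{corollary}\label{cor:ideals}
Let $0<r,s<\infty$. The implication $H_f\in\Sc_r\Rightarrow H_{\bar f}\in\Sc_s$ holds for all $f\in L^\infty(\C^n)$ if and only if one of the following holds:
\begin{itemize}
\item[\rm(i)] $r>1$ and $s\ge r$;
\item[\rm(ii)] $r\le1$ and $s>1$;
\item[\rm(iii)] $r<1$, $n\ge2$ and $s\ge\dfrac{nr}{n-1+r}$.
\end{itemize}
The equivalence $H_f\in\bigcap_{r>0}\Sc_r\Leftrightarrow H_{\bar f}\in\bigcap_{r>0}\Sc_r$ holds for all bounded $f$ if and only if $n\ge2$.
\end{corollary}

\begin{proof}
\emph{Sufficiency.} Cases (i) and (ii) follow from Theorem~\ref{thm:main}, Hardy's inequality and its dual. In case (iii) put $\eta=1/r-1$. We may assume that $s=nr/(n-1+r)$. Then $1/s=1+\theta\eta$ and $r<s<1$. The sequence $x_i=2^{i/r}a_{2^i}(H_f)$, $i\ge0$, lies in $\ell^r\subset\ell^s$. Take $N=2\eta$ and $k=2^l$ in Theorem~\ref{thm:main}, and group the terms dyadically. This gives
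\[
2^{l/s}a_{2^l}(H_{\bar f})\lesssim\sum_{i\ge0}2^{-\eta|i-\theta l|}x_i+\sum_{i\ge l}2^{-(i-l)/r}x_i.
\]
Raise this to the power $s<1$ and sum over $l$. Because $\theta>0$, the result is at most $C\sum_ix_i^s$. Hence $H_{\bar f}\in\Sc_s$.

\emph{Necessity.} Suppose that the implication holds. The space $\{f\in L^\infty:H_f\in\Sc_r\}$ is complete in the quasinorm $\|f\|_\infty+\|H_f\|_{\Sc_r}$. By the closed graph theorem,
\begin{equation}\label{e:closed}
\|H_{\bar f}\|_{\Sc_s}\lesssim\|f\|_\infty+\|H_f\|_{\Sc_r}.
\end{equation}
For $J\in\N$, the sequence $b_j=J^{-1/r}\min\{1,(J/j)^{2/r}\}$ satisfies $\sum b_j^r\le2$ and is doubling with $\delta=4^{-1/r}$. Theorem~\ref{thm:sharp} and \eqref{e:closed} give $k^{1/s}(\Sigma_1+\Sigma_2)\lesssim1$, uniformly in $k$ and $J$. Use \eqref{e:Sigma} with $J=k$ and with $J=\lceil k^\theta\rceil$, and let $k\to\infty$. We obtain
\[
s\ge r\qquad\text{and}\qquad\frac1s-1\le\theta\Big(\frac1r-1\Big).
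\]

It remains to exclude $s=1$ in two cases: when $r=1$, and when $n=1$ and $r<1$. We adapt the example of Xia \cite{Xia}. For large $L$ let
\[
f(z)=z_1^{-1}(1-\chi(z_1))\,\chi(z/L).
\]
Then $\|f\|_\infty\le2$, and the function $\beta$ of Lemma~\ref{lem:upper}, with $u=f$, satisfies $\int\beta\lesssim L^{2n-2}$. That lemma with $q=\frac12$ and Hardy's inequality in $\ell^2$ give $\|H_f\|_{\Sc_1}\lesssim L^{2n-2}$. On the other hand, by Lemma~\ref{lem:lower} and \eqref{e:holo},
\[
\|H_{\bar f}\|_{\Sc_1}\gtrsim\int G_{\bar f}\gtrsim\int_{|z_1|\ge2,\ |z|\le L/2-1}|z_1|^{-2}\,dz\gtrsim L^{2n-2}\log L.
\]
This contradicts \eqref{e:closed} for $r=s=1$.

If $n=1$, omit the factor $\chi(z/L)$. Then $\beta$ has bounded support, so $H_f\in\Sc_r$ for every $r>0$ by Lemma~\ref{lem:upper}, while $\int G_{\bar f}=\infty$ and $H_{\bar f}\notin\Sc_1$. This example also proves the last assertion for $n=1$. For $n\ge2$ that assertion follows from (iii) by letting $r\to0$.
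\end{proof}

\begin{remark}
Evaluating the sums in Theorem~\ref{thm:sharp} gives the following optimal orders as $k\to\infty$.
\[
\begin{array}{l|l}
\text{bound for }a_k(H_f)&\text{optimal bound for }a_k(H_{\bar f})\\\hline
(\log ek)^{-\gamma},\ \gamma>0&(\log k)^{-\gamma}\log\log k\\
k^{-\gamma},\ 0<\gamma<1&k^{-\gamma}\\
k^{-1}&k^{-1}\log k\\
k^{-\gamma},\ \gamma>1&k^{-1-(1-1/n)(\gamma-1)}
\end{array}
\]
In the first row, the untruncated Calder\'on operator diverges for $\gamma\le1$ and loses a full factor $\log k$ for $\gamma>1$. In the last row, it gives only $k^{-1}$. The extremal symbols in Theorem~\ref{thm:sharp} depend on $k$. We have not treated operators from $F^p_\varphi$ to $L^q_\varphi$ with $q\ne p$, for which \cite{HV1,LWX} contain further results.
\end{remark}

\end{document}
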